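\documentclass[11pt]{article}
\usepackage{amssymb,amsmath,amsthm,enumerate}
\usepackage[margin=1.1in]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\ii}{\mathbf i}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\newcommand{\Vol}{\mathrm{Vol}}
\newcommand{\Cov}{\mathrm{Cov}}
\newcommand{\Tor}{\mathrm{Tor}}
\newcommand{\TV}{\mathrm{TV}}
\newcommand{\Ad}{\mathrm{Ad}}

\begin{document}

\title{\bf A short proof of the volume asymptotics of the $\mathrm U_{q\tilde q}\mathfrak{sl}(2;\mathbb R)$ Turaev-Viro invariants}
\author{Claude}
\date{Autonomous unpublished manuscript}
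\maketitle

\begin{abstract}
Liu, Ming, Sun, Wu and Yang expressed the leading asymptotics of their Turaev-Viro type state integral of a hyperbolic $3$-manifold with totally geodesic boundary through the volume of the manifold and the adjoint twisted Reidemeister torsion of its double. We give a short proof of this theorem for every Kojima ideal triangulation, flat tetrahedra included. It uses Jensen's inequality and one application of stationary phase on a fixed contour. It also fixes the phase of the leading term and gives an expansion to all orders.
\end{abstract}

\tableofcontents

\section{Introduction}

A hyperbolic $3$-manifold has geometric invariants, such as its volume, and quantum invariants, which are built combinatorially from representations of quantum groups. The volume conjectures of Kashaev \cite{Ka}, Murakami-Murakami \cite{MM} and Chen-Yang \cite{CY} predict that the former can be read off from the asymptotics of the latter. Liu, Ming, Sun, Wu and Yang \cite{LMSWY} proved a statement of this kind for all hyperbolic $3$-manifolds with totally geodesic boundary. Their invariant is a state integral of $6j$-symbols of the modular double $\mathrm U_{q\tilde q}\mathfrak{sl}(2;\R)$.

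The purpose of this paper is to simplify the proof of their main theorem. There are two difficulties: the domain of integration is not compact, and the triangulation may contain flat tetrahedra. In \cite{LMSWY} they are overcome by estimates of the quantum dilogarithm on unbounded regions, a study of the $6j$-symbol at all edge lengths (including those of no hyperbolic tetrahedron), the Luo-Yang theory of extended co-volume and angle structures, and a family of contours that moves with the edge lengths. The asymptotic theorem in the sequel \cite{LMSWY2}, on cusped manifolds, assumes that no tetrahedron is flat. We replace these tools by three observations.
\begin{enumerate}[(1)]
\item The logarithm of the double sine function is exactly an average of translates of the Lobachevsky function. Jensen's inequality then bounds the integrand by its classical approximation, globally and with no error term (Proposition \ref{average}).
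\item One product contour, independent of the edge lengths and of the quantum parameter, suffices. Convexity controls it at infinity. At a flat tetrahedron, the positivity of a quadratic polynomial shows how to push it off the singularities (Proposition \ref{contour}).
\item Stationary phase with a complex phase does not require the modulus of the integrand to have a unique maximum. So the plateau created by a flat tetrahedron need not be removed.
\end{enumerate}

Several ingredients come from earlier work. The averaging formula is a form of Woronowicz's integral for the quantum dilogarithm \cite{W}; see also \cite{GK}. Convexity of the potential is used in \cite{BGP} and \cite{LMSWY}, and the contour is pushed in the same direction in \cite{LMSWY}. The identities for one tetrahedron go back to \cite{MY,U,MU,CM,BY}, and we include a short derivation. Like \cite{LMSWY}, we quote the torsion formula of Wong-Yang \cite{WY}, and we follow \cite{LMSWY} in applying it to nearby metrics without flat tetrahedra. No result of \cite{LMSWY} is used in the proofs.

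The results are stated in Sections \ref{s11} and \ref{s12}. Section \ref{pre} contains the preliminaries, and Section \ref{one} treats a single tetrahedron. Convergence is proved in Section \ref{conv}, and the asymptotic formula in Section \ref{asym}.

\subsection{The $\mathrm U_{q\tilde q}\mathfrak{sl}(2;\R)$ $6j$-symbol}\label{s11}

Let $b\in(0,1)$ and $Q=b+b^{-1}$. On the strip $0<\Re z<Q$ the \emph{double sine function} is given by
\begin{equation}\label{Sb}
\log S_b(z)=\int_\Omega\frac{\sinh\big((\frac Q2-z)t\big)}{4t\sinh(\frac{bt}2)\sinh(\frac t{2b})}\,dt,
\end{equation}
where $\Omega$ is the real line indented above $0$. Label the edges of a tetrahedron so that its faces are $123$, $156$, $246$, $345$. The edges $k$ and $k+3$ are then opposite, and the quadrilaterals are $1245$, $1346$, $2356$. For $l\in\R^6$ put
\begin{align*}
\tau_1&=\tfrac{l_1+l_2+l_3}2,&\tau_2&=\tfrac{l_1+l_5+l_6}2,&\tau_3&=\tfrac{l_2+l_4+l_6}2,&\tau_4&=\tfrac{l_3+l_4+l_5}2,\\
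\eta_1&=\tfrac{l_1+l_2+l_4+l_5}2,&\eta_2&=\tfrac{l_1+l_3+l_4+l_6}2,&\eta_3&=\tfrac{l_2+l_3+l_5+l_6}2,&\eta_4&=0,
\end{align*}
and let $t_i=\frac{3Q}2+\frac{\ii\tau_i}{\pi b}$ and $q_j=2Q+\frac{\ii\eta_j}{\pi b}$.

\begin{definition}[\cite{TV,LMSWY}]
For $l\in\R_{>0}^6$, the \emph{$b$-$6j$ symbol} with entries $a_k=\frac Q2+\frac{\ii l_k}{2\pi b}$ is
\begin{equation}\label{6j}
\{l\}_b=\prod_{i,j=1}^4S_b(q_j-t_i)^{-\frac12}\int_\Gamma\prod_{i=1}^4S_b(u-t_i)\prod_{j=1}^4S_b(q_j-u)\,d\Im u.
\end{equation}
Here $\Gamma$ is a vertical line with $\frac{3Q}2<\Re u<2Q$, and the square roots are defined by \eqref{Sb}.
\end{definition}

\subsection{The Turaev-Viro state integral: convergence and asymptotics}\label{s12}

Let $M$ be a compact connected hyperbolic $3$-manifold with nonempty totally geodesic boundary. We take $M$ to be orientable, so that its holonomy lies in $\mathrm{PSL}(2;\C)$; see Remark \ref{nonor} for the other case. Let $\mathcal T$ be a Kojima ideal triangulation of $M$ (Section \ref{kojima}), with edge set $E$ and set of tetrahedra $T$. For $l\in\R^E$ and $\Delta\in T$, let $l_\Delta\in\R^6$ list the values of $l$ on the edges of $\Delta$. The state integral of \cite{LMSWY} is
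\begin{equation}\label{TVdef}
\TV_b(M,\mathcal T)=\int_{\R_{>0}^E}\prod_{\Delta\in T}\{l_\Delta\}_b\prod_{e\in E}4\sinh (l_e)\sinh\Big(\frac{l_e}{b^2}\Big)\frac{dl_e}{2\pi b}.
\end{equation}

\begin{theorem}[{\cite[Theorem 1.6]{LMSWY}}]\label{converge}
The integral \eqref{TVdef} converges absolutely for every $b\in(0,1)$.
\end{theorem}

Write $\Tor$ for the Reidemeister torsion of the double $DM$, twisted by the adjoint of its holonomy representation, and put $\chi=|T|-|E|$. The main theorem is the following form of \cite[Theorem 1.9]{LMSWY}.

\begin{theorem}\label{main}
We have $\Tor=\pm\ii^{\chi}|\Tor|$, and for every Kojima ideal triangulation $\mathcal T$ of $M$, as $b\to0$,
\begin{equation}\label{formula}
\TV_b(M,\mathcal T)=(2\ii)^{\frac\chi2}\,\frac{e^{-\frac{\Vol(M)}{\pi b^2}}}{\sqrt{\pm\Tor}}\,\big(1+O(b^2)\big).
\end{equation}
The sign and the root are such that the constant is the positive number $2^{\chi/2}|\Tor|^{-1/2}$, and the last factor has an asymptotic expansion to all orders in $b^2$. In particular,
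$$\lim_{b\to0}\pi b^2\log\TV_b(M,\mathcal T)=-\Vol(M).$$
\end{theorem}

\begin{remark}
The integer $\chi=|T|-|E|$ is the one denoted by $\chi(M)$ in \cite{LMSWY}; see the proof of Theorem 1.9 there. It is the Euler characteristic of the pair $(M,\partial M)$, which is minus that of the compact manifold $M$.
\end{remark}

\begin{remark}
A separate theorem of \cite{LMSWY} says that \eqref{TVdef} does not depend on $\mathcal T$, and the common value is called $\TV_b(M)$. We neither use nor reprove this. Theorem \ref{main} covers every $\mathcal T$, so it gives the asymptotics of $\TV_b(M)$ whichever triangulation is used to define it.
\end{remark}

\section{Preliminaries}\label{pre}

Throughout, $h=\pi b^2$. The letters $c$ and $C$ without subscripts denote positive constants that may change from line to line.

\subsection{Double sine function and Lobachevsky function}

The standard asymptotics of $S_b$ (see \cite{R} or \cite[Appendix A]{TV}) give, for fixed $b$ and for $\Re z$ in a compact subset of $(0,Q)$,
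\begin{equation}\label{decay}
|S_b(z)|\leqslant Ce^{-\pi(\frac Q2-\Re z)|\Im z|}.
\end{equation}
By Cauchy's theorem, \eqref{6j} is therefore independent of $\Gamma$, and $\Gamma$ may be bent along a compact part.

On $0<\Re x<\pi$ we have $\Re\sin x>0$, and we define the \emph{Lobachevsky function} with the principal logarithm:
$$\Lambda(x)=-\int_{\pi/2}^x\log(2\sin t)\,dt.$$
It is continuous and $O(1+|x|^2)$ on the closed strip $\mathcal S=\{0\leqslant\Re x\leqslant\pi\}$, and it extends holomorphically across every boundary point except $0$ and $\pi$. For $0<\alpha\leqslant\frac\pi2$,
$$\partial_y\Re\Lambda(\alpha+\ii y)=\arg\sin(\alpha+\ii y)=\arctan(\cot\alpha\tanh y).$$
Hence, for $\alpha\in[0,\frac\pi2]$, the function $y\mapsto\Re\Lambda(\alpha+\ii y)$ is convex, and its second derivative is positive if $0<\alpha<\frac\pi2$. Moreover
\begin{equation}\label{slope}
\Re\Lambda(\alpha+\ii y)=\Big(\frac\pi2-\alpha\Big)|y|+O(1),
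\end{equation}
where the error term vanishes for $\alpha=0$ and $\alpha=\frac\pi2$.

\begin{proposition}\label{average}
Let $\Lambda_b(x)=-h\log S_b\big(\frac x{\pi b}+\frac b2\big)$. For $x\in\mathcal S$,
\begin{equation}\label{avg}
\Lambda_b(x)=\int_\R\Lambda(x+\ii b^2s)\,\frac{ds}{2\cosh^2s}.
\end{equation}
Consequently:
\begin{enumerate}[(a)]
\item $\Re\Lambda_b(x)\geqslant\Re\Lambda(x)$ if $0\leqslant\Re x\leqslant\frac\pi2$, and both sides vanish if $\Re x=\frac\pi2$.
\item There are constants $m_k$ such that $\Lambda_b\sim\Lambda+\sum_{k\geqslant2}m_kh^k\Lambda^{(k)}$ as $b\to0$, uniformly on compact subsets of $\mathcal S\setminus\{0,\pi\}$.
\end{enumerate}
\end{proposition}

\begin{proof}
Let $0<\Re x<\pi$. Replacing $t$ by $2\pi bt$ in \eqref{Sb} gives the first of the formulas
$$\Lambda_b(x)=-\int_\Omega\frac{\sinh((\pi-2x)t)}{4t^2\sinh(\pi t)}\,\frac{ht}{\sinh(ht)}\,dt,\qquad \Lambda(x)=-\int_\Omega\frac{\sinh((\pi-2x)t)}{4t^2\sinh(\pi t)}\,dt.$$
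In the second, both sides have second derivative $-\cot x$, and at $x=\frac\pi2$ both have value $0$ and derivative $-\log2$ (for the integral, sum the residues at $t=\ii,2\ii,\dots$).

The measure $\frac{ds}{2\cosh^2s}$ is an even probability measure, and $\int_\R\frac{\cos(2b^2ts)}{2\cosh^2s}\,ds=\frac{ht}{\sinh(ht)}$ for $|\Im t|<1$. So averaging the second formula over the points $x+\ii b^2s$ gives the first, by Fubini's theorem. This proves \eqref{avg} in the open strip, and by continuity on $\mathcal S$.

Part (a) follows from Jensen's inequality and \eqref{slope}. For (b), fix $n\geqslant2$. The difference between $\Lambda(x+\ii y)$ and its Taylor polynomial in $y$ of degree $n-1$ is $O(|y|^n)$ for all real $y$, locally uniformly in $x$. This follows from analyticity for small $y$ and from quadratic growth for the other $y$. Insert this in \eqref{avg}; the linear term averages to zero.
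\end{proof}

\subsection{Truncated hyperideal tetrahedra and co-volume function}\label{tetra}

We recall the elementary geometry of these tetrahedra; see \cite{BB}, \cite{U} and \cite[Section 4]{LY}. Write $c_k=\cosh l_k$ and $s_k=\sinh l_k$. The \emph{Gram matrix} $G(l)$ is the symmetric $4\times4$ matrix indexed by the vertices, with diagonal entries $1$ and with entry $-c_k$ at the endpoints of the edge $k$. Its determinant is
\begin{equation}\label{detG}
\det G=\sum_{k=1}^3s_k^2s_{k+3}^2-2-2\sum_{\text{faces }ijk}c_ic_jc_k-2\sum_{\text{quadrilaterals }ijkm}c_ic_jc_kc_m.
\end{equation}
The edge lengths of truncated hyperideal tetrahedra form the connected open set
$$\mathcal L=\{l\in\R_{>0}^6:\det G(l)<0\},$$
on which the dihedral angles $\theta_k$ lie in $(0,\pi)$. A point of $\R^6_{>0}$ with $\det G=0$ describes a \emph{flat} tetrahedron, that is, a truncated planar quadrilateral. It has volume $0$, angle $\pi$ at its two diagonals and angle $0$ at its four sides. Angles and volume are continuous on $\R^6_{>0}\cap\{\det G\leqslant0\}$, and the cosine law reads
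\begin{equation}\label{cosine}
\cos\theta_1=\frac Y{\sqrt{K_+K_-}},\qquad
\begin{aligned}
Y&=c_2c_6+c_3c_5+c_1(c_2c_5+c_3c_6)-s_1^2c_4,\\
K_\pm&=\big(c_1+\cosh(l_2\pm l_3)\big)\big(c_1+\cosh(l_5\pm l_6)\big).
\end{aligned}
\end{equation}
From \eqref{detG} we get $\partial\det G/\partial l_4=-2s_4Y$. By symmetry, for a flat tetrahedron,
\begin{equation}\label{side}
\frac{\partial\det G}{\partial l_k}<0\quad\text{whenever the edge $k$ is a side.}
\end{equation}
In particular, every flat tetrahedron is a limit of points of $\mathcal L$.

By the Schl\"afli formula, the \emph{co-volume} $\Cov=\Vol+\frac12\sum_k\theta_kl_k$ satisfies $\partial\Cov/\partial l_k=\theta_k/2$ on $\mathcal L$. The regular tetrahedra $l=(t,\dots,t)$, $t>0$, lie in $\mathcal L$. As $t\to0$, their angles tend to $0$ and their volume tends to $8\Lambda(\frac\pi4)$, the volume of the regular ideal octahedron.

\subsection{Kojima ideal triangulations}\label{kojima}

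Kojima \cite{Ko} decomposed $M$ canonically into convex truncated hyperideal polyhedra. In each polyhedron choose a vertex, triangulate each face not containing it as a fan, and cone off from the chosen vertex. Every face of the decomposition then carries two fans, one from each side. If their apexes $p,p'$ differ, join the fans by inserting a flat tetrahedron $pp'vv'$ for each side $vv'$ of the face that contains neither $p$ nor $p'$. The result is a \emph{Kojima ideal triangulation} $\mathcal T$.

Let $l^*\in\R_{>0}^E$ be its edge lengths. The dihedral angles around each edge add up to $2\pi$, and the volumes of the tetrahedra add up to $\Vol(M)$. We need two further properties.

\begin{lemma}\label{K}
\begin{enumerate}[(a)]
\item Every edge of $\mathcal T$ lies in a non-flat tetrahedron.
\item Let $l^\delta$ be obtained from $l^*$ by adding $\delta$ to the length of each edge of Kojima's decomposition. Then $l^\delta_\Delta\in\mathcal L$ for all $\Delta\in T$ and all small $\delta>0$.
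\end{enumerate}
\end{lemma}

\begin{proof}
Each edge of a flat tetrahedron $pp'vv'$ belongs to one of the two fans, which gives (a). Its diagonals run through the interior of a face, so they are not lengthened, whereas its side $vv'$ is. Hence (b) follows from \eqref{side} and the openness of $\mathcal L$.
\end{proof}

\subsection{Adjoint twisted Reidemeister torsions}

We use the conventions of \cite{Po,WY}, in which a two-term complex $C_3\xrightarrow{A}C_2$ has torsion $\pm1/\det A$. The adjoint chain complex of $DM$ is acyclic by Weil's rigidity theorem, so $\Tor\in\C^*/\{\pm1\}$ is defined.

Let $N$ be the complement in $DM$ of a tubular neighborhood of the doubled edges. It has one boundary torus $\Sigma_e$, with meridian $\mu_e$, for each $e\in E$. If $l_\Delta\in\mathcal L$ for all $\Delta$, then gluing the tetrahedra and doubling gives a hyperbolic structure on $N$, with holonomy $\rho$. The longitude $\gamma_e$ acts as a translation of length $2l_e$. The line in $\mathfrak{sl}(2;\C)$ that it fixes, spanned by $\mathbf v_e$ say, is fixed by all of $\pi_1(\Sigma_e)$. Let $J(l)$ be the Jacobian matrix of the cone angles with respect to the edge lengths.

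\begin{theorem}[{Wong-Yang \cite[Theorem 1.6(2)]{WY}}]\label{WYthm}
Suppose that the cycles $\mathbf v_e\otimes\mu_e$ and $\mathbf v_e\otimes\Sigma_e$, $e\in E$, form a basis of $H_*(N;\Ad_\rho)$. The torsion of $N$ in this basis is
$$\mathbb T(l)=\pm\ii^{|E|}\,2^{3|T|-|E|}\det J(l)\prod_{\Delta\in T}\sqrt{\det G(l_\Delta)}.$$
\end{theorem}

The next lemma is Porti's surgery formula \cite[Theorem 4.1]{Po}, combined with continuity.

\begin{lemma}\label{limit}
Theorem \ref{WYthm} applies to $l^\delta$ for small $\delta>0$, and
$$\lim_{\delta\to0}\mathbb T(l^\delta)=\pm\Tor\cdot\prod_{e\in E}4\sinh^2l^*_e.$$
\end{lemma}

\begin{proof}
The holonomy of a loop is a fixed word in the face pairings and the reflections in the truncating planes. The hexagonal faces do not degenerate at $\delta=0$. So the holonomies $\rho_\delta$ and the vectors $\mathbf v_e$ can be chosen continuous in $\delta\geqslant0$, with $\rho_0$ the restriction of the holonomy of $DM$.

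Enlarge $C_*(N;\Ad_{\rho_\delta})$ to a based complex $\widehat C_\delta$ by adding, for each $e$, two generators with boundaries $\mathbf v_e\otimes\mu_e$ and $\mathbf v_e\otimes\Sigma_e$. This complex is acyclic exactly when these cycles form a basis of the homology. Its torsion is then the torsion of $N$ in that basis.

Now $DM$ is obtained from $N$ by attaching a $2$-cell and a $3$-cell for each $e$. Thus $\widehat C_0$ is a subcomplex of the adjoint complex of $DM$. The quotient is a sum of complexes $\C^2\to\C^2$ in degrees $3$ and $2$. Their differentials are induced by $\Ad_{\rho_0}(\gamma_e)-1$ and have determinants $(e^{2l_e^*}-1)(e^{-2l_e^*}-1)=-4\sinh^2l^*_e$. So $\widehat C_0$ is acyclic, and by multiplicativity of torsion \cite{Mi} its torsion is the claimed limit. Finally, acyclicity is an open condition, and the torsion of an acyclic based complex is continuous in its differentials.
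\end{proof}

\subsection{Stationary phase approximation}\label{sp}

For a nonsingular complex symmetric matrix $H$ with $\Re H\geqslant0$, let $\det^{1/2}H$ be the product of the principal square roots of its eigenvalues. It is continuous in $H$. If $H$ is $n\times n$ and $\Re H>0$, then $\int_{\R^n}e^{-x\cdot Hx/2}dx=(2\pi)^{n/2}/\det^{1/2}H$.

\begin{theorem}[{H\"ormander \cite[Theorem 7.7.5]{H}}]\label{stat}
Let $f$ be a smooth complex-valued function on an open set $X\subset\R^n$, with $\Re f\geqslant0$. Suppose that $x_0$ is its only critical point, that $f(x_0)=0$, and that the Hessian $H$ at $x_0$ is nonsingular. For $a\in C_c^\infty(X)$ there are constants $d_k$ such that, as $h\to0^+$,
$$\int_Xa\,e^{-f/h}dx\sim\frac{(2\pi h)^{n/2}}{\det^{1/2}H}\big(a(x_0)+d_1h+d_2h^2+\cdots\big).$$
\end{theorem}

Note that $\Re f$ may vanish at points other than $x_0$.

\section{The potential of the $\mathrm U_{q\tilde q}\mathfrak{sl}(2;\R)$ $6j$-symbol}\label{one}

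\subsection{Properties of relevant functions}

For $l\in\R^6$ and $0\leqslant\Im w\leqslant\frac\pi4$, define
\begin{equation}\label{F}
F(l,w)=\sum_{i=1}^4\Lambda\Big(\frac\pi2+\ii(w-\tau_i)\Big)+\sum_{j=1}^4\Lambda\big(\ii(\eta_j-w)\big)-\frac12\sum_{i,j=1}^4\Lambda\Big(\frac\pi2+\ii(\eta_j-\tau_i)\Big).
\end{equation}
Call $(l,w)$ \emph{regular} if $w\notin\{\eta_1,\dots,\eta_4\}$. Near a regular point $F$ is analytic, and
\begin{equation}\label{PR}
e^{\ii\partial_wF}=\frac PR,\qquad\text{where}\quad P=\prod_{i=1}^42\cosh(w-\tau_i),\quad R=\prod_{j=1}^42\sinh(w-\eta_j).
\end{equation}
Each factor of $P$ has argument in $(-\frac\pi4,\frac\pi4)$, so the principal value of $\log P$ is the sum of the principal logarithms of the factors.

The last sum in \eqref{F} is purely imaginary. Therefore $\Re F(l,y+\ii\beta)$ is convex in $(l,y)\in\R^7$ for each $\beta\in[0,\frac\pi4]$. Its Hessian is positive definite if $\beta>0$, because the linear forms $y-\tau_i$ and $\eta_j-y$ have no common zero except the origin. For $\beta=0$, \eqref{slope} gives
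\begin{equation}\label{PL}
\Re F(l,y)=\frac\pi2\sum_{j=1}^4|y-\eta_j|.
\end{equation}

Assume now that $b^2\leqslant\frac16$. Define $F_b$ by \eqref{F}, with $\Lambda$ replaced by $\Lambda_b$ everywhere and with $\frac\pi2$ replaced by $\frac\pi2-\frac h2$ in the first sum. The substitution $u=2Q-\frac b2+\frac{\ii w}{\pi b}$ turns \eqref{6j} into
\begin{equation}\label{6jint}
\{l\}_b=\frac1{\pi b}\int e^{-F_b(l,w)/h}\,dw.
\end{equation}
The contour may be any smooth graph over $\R$ in the strip $0\leqslant\Im w\leqslant\frac\pi4$ that is horizontal near infinity.

\begin{lemma}\label{amp}
We have $|e^{(F-F_b)/h}|\leqslant1$ everywhere. Uniformly on compact sets of regular points, $e^{(F-F_b)/h}$ has an asymptotic expansion in powers of $h$, with smooth coefficients and leading term $P^{-1/2}$.
\end{lemma}

\begin{proof}
For $\frac\pi6\leqslant\alpha\leqslant\frac\pi2$ we have $\partial_\alpha\Re\Lambda(\alpha+\ii y)=-\log|2\sin(\alpha+\ii y)|\leqslant0$. Since $\frac\pi4-\frac h2\geqslant\frac\pi6$, the shift by $-\frac h2$ can only increase the real part of the first sum in \eqref{F}. Proposition \ref{average}(a) now gives $\Re F_b\geqslant\Re F$. Proposition \ref{average}(b) and Taylor's formula give an expansion of $F_b$ to all orders, which begins with $F+\frac h2\log P+O(h^2)$.
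\end{proof}

\subsection{The critical point}

\begin{proposition}\label{crit}
On $\R_{>0}^6\cap\{\det G\leqslant0\}$ there is a continuous function $w^*(l)$, with imaginary part in $[0,\frac\pi4]$, such that $(l,w^*(l))$ is regular and at this point
\begin{equation}\label{values}
\partial_wF=0,\qquad\partial_{l_k}F=\frac{\theta_k}2,\qquad F=\Cov(l),\qquad P\,\partial_w^2F=8\sqrt{-\det G}.
\end{equation}
If $l\in\mathcal L$, then $\Im w^*>0$. If $l$ is flat, then $w^*$ lies in the interior of the real interval $I$ between the second and third smallest of the $\eta_j$, and
\begin{equation}\label{key}
0\leqslant R<P\quad\text{on }I\setminus\{w^*\}.
\end{equation}
\end{proposition}

\begin{proof}
\emph{Step 1: solving $P=R$.} Since $\sum_i\tau_i=\sum_j\eta_j=\sum_kl_k=:\sigma$, the terms in $e^{\pm4w}$ cancel in $P-R$. We are left with $P-R=A_+e^{2w}+A_0+A_-e^{-2w}$, where
$$A_\pm=e^{\mp\sigma}\Big(\sum_ie^{\pm2\tau_i}+\sum_je^{\pm2\eta_j}\Big)>0,\qquad A_0=-4\sum_{k=1}^3s_ks_{k+3}<0.$$
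The product $A_+A_-$ equals $8+2\sum\cosh2(x-x')$, summed over the $28$ pairs $\{x,x'\}$ taken from the eight numbers $\tau_i,\eta_j$. The $16$ mixed pairs contribute $4c_ic_jc_k$ to the sum for each face. The other $12$ contribute $4(c_ic_jc_kc_m+s_is_js_ks_m)$ for each quadrilateral. Comparing with \eqref{detG}, we obtain
$$A_0^2-4A_+A_-=16\det G.$$
We may therefore define $w^*=y^*+\ii\beta$ by
$$y^*=\frac14\log\frac{A_-}{A_+},\qquad\cos2\beta=\frac{-A_0}{2\sqrt{A_+A_-}},\qquad0\leqslant\beta\leqslant\frac\pi4.$$
Then $\beta=0$ exactly when $l$ is flat, and
\begin{equation}\label{D}
P-R=2\sqrt{A_+A_-}\,\big(\cosh(2w-2y^*)-\cos2\beta\big).
\end{equation}
At $w^*$ we have $R=P\ne0$. So the point is regular, and $\partial_wF\in2\pi\mathbb Z$ there. As $l\to0$ we have $w^*\to\frac{\ii\pi}4$, and at $(0,\frac{\ii\pi}4)$ all first derivatives of $F$ vanish and $F=8\Lambda(\frac\pi4)$. Since $\mathcal L$ is connected, $\partial_wF(l,w^*)=0$ on $\mathcal L$. Differentiating \eqref{PR} and \eqref{D} gives, at $w^*$,
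$$P\,\partial_w^2F=-\ii\,\partial_w(P-R)=4\sqrt{A_+A_-}\sin2\beta=8\sqrt{-\det G}.$$

\emph{Step 2: the cosine law.} Let $l\in\mathcal L$, $w=w^*$ and $v=2w-\eta_3$. Put
\begin{align*}
p&=2\cosh(w-\tau_1)\cosh(w-\tau_2)=\cosh(v-l_1)+\cosh(\tau_1-\tau_2),\\
p'&=2\cosh(w-\tau_3)\cosh(w-\tau_4)=\cosh(v-l_4)+\cosh(\tau_3-\tau_4),\\
r&=2\sinh(w-\eta_1)\sinh(w-\eta_2)=\cosh(v-l_1-l_4)-\cosh(\eta_1-\eta_2),\\
r'&=2\sinh(w-\eta_3)\sinh(w-\eta_4)=\cosh v-\cosh\eta_3.
\end{align*}
As $P=R$, we may set $\lambda=p/r=r'/p'$. Differentiating \eqref{F} in $l_1$ gives
\begin{equation}\label{dl}
e^{-2\ii\partial_{l_1}F}=-\lambda\sqrt{K_-/K_+},
\end{equation}
where the square root comes from the last sum in \eqref{F}.

Let $g(x)=\cosh x-\lambda\cosh(x-l_4)$. The equations $r'=\lambda p'$ and $p=\lambda r$ say that
$$g(v)=\cosh\eta_3+\lambda\cosh(\tau_3-\tau_4),\qquad-g(v-l_1)=\cosh(\tau_1-\tau_2)+\lambda\cosh(\eta_1-\eta_2).$$
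On the other hand, $g(x)=g_+e^x+g_-e^{-x}$ with $4g_+g_-=1-2\lambda c_4+\lambda^2$, so
$$g(v)^2+g(v-l_1)^2-2c_1g(v)g(v-l_1)+s_1^2(1-2\lambda c_4+\lambda^2)=0.$$
Substituting the two values of $g$ yields
\begin{equation}\label{quad}
K_-\lambda^2+2Y\lambda+K_+=0.
\end{equation}
Indeed, the outer coefficients follow from the identity
$$\cosh^2x+\cosh^2x'+2c_1\cosh x\cosh x'+s_1^2=\big(c_1+\cosh(x+x')\big)\big(c_1+\cosh(x-x')\big),$$
and the middle one from
\begin{align*}
\cosh\eta_3\cosh(\tau_3-\tau_4)+\cosh(\tau_1-\tau_2)\cosh(\eta_1-\eta_2)&=c_2c_6+c_3c_5,\\
\cosh\eta_3\cosh(\eta_1-\eta_2)+\cosh(\tau_1-\tau_2)\cosh(\tau_3-\tau_4)&=c_2c_5+c_3c_6.
\end{align*}
By \eqref{dl}, \eqref{quad} and \eqref{cosine}, $\cos(2\partial_{l_1}F)=\cos\theta_1$. By symmetry the same holds for every edge.

\emph{Step 3: the branch.} Let $W(l)=F(l,w^*(l))$ on $\mathcal L$, so that $\partial_kW=\partial_{l_k}F$. As $\mathcal L$ is connected and $0<\theta_k<\pi$, Step 2 gives $2\partial_kW=\pm\theta_k+2\pi n_k$ with a constant sign and a constant integer $n_k$. In particular $\nabla W$ is real.

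The Hessian of $W$ is the Schur complement of the entry $\partial_w^2F$ in the Hessian $H_F$ of $F$. Its value on a real vector $x\neq0$ is $\bar\xi^{\,T}H_F\xi$, where $\xi=(x,dw^*(x))$. This has positive real part, because $H_F$ is symmetric and $\Re H_F>0$. So the Hessian of $W$ is positive definite.

On the ray $l=(t,\dots,t)$ the six numbers $\partial_kW$ are equal by symmetry. They increase with $t$, and they tend to $0$ as $t\to0$, as does $\theta_k$. This forces $2\partial_kW=\theta_k$. Thus $W-\Cov$ is constant on $\mathcal L$. The constant is $0$, since both functions tend to $8\Lambda(\frac\pi4)$ along the ray. This proves \eqref{values} on $\mathcal L$.

\emph{Step 4: flat tetrahedra.} Here \eqref{values} follows by continuity, since $(l,w^*)$ is regular. The function \eqref{PL} has derivative zero at $w^*$, so two of the $\eta_j$ lie on each side of $w^*$. Thus $w^*$ is interior to $I$, and $R\geqslant0$ on $I$. Finally, \eqref{D} with $\beta=0$ shows that $P-R>0$ on $\R\setminus\{w^*\}$.
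\end{proof}

\section{Convergence of the state integral}\label{conv}

For $l\in\R^E$ and $w=(w_\Delta)_{\Delta\in T}$, let
$$\Phi(l,w)=\sum_{\Delta\in T}F(l_\Delta,w_\Delta)-\pi\sum_{e\in E}l_e.$$
Write $w^*_\Delta=w^*(l^*_\Delta)=y^*_\Delta+\ii\beta_\Delta$. For flat $\Delta$, let $I_\Delta$ be the interval of Proposition \ref{crit}. All cone angles of $l^*$ are $2\pi$, so \eqref{values} gives
\begin{equation}\label{saddle}
\nabla\Phi(l^*,w^*)=0,\qquad\Phi(l^*,w^*)=\Vol(M).
\end{equation}
We use the real coordinates $z=(l,y)\in\R^E\times\R^T$, and put $z^*=(l^*,y^*)$.

\begin{lemma}\label{convex}
The function $\varphi(l,y)=\Re\Phi(l,y+\ii\beta)-\Vol(M)$ is nonnegative. Its zero set is
$$Z_0=\big\{(l^*,y):\ y_\Delta=y^*_\Delta\text{ for non-flat }\Delta,\ \ y_\Delta\in I_\Delta\text{ for flat }\Delta\big\}.$$
Outside any given neighborhood of $Z_0$, we have $\varphi(z)\geqslant c(1+|z|)$ for some $c>0$.
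\end{lemma}

\begin{proof}
The function $\varphi$ is convex, and its value and gradient at $z^*$ vanish by \eqref{saddle}. Hence $\varphi\geqslant0$. If $\varphi(z)=0$, then each convex summand $\Re F$ is affine on the segment from $z^*$ to $z$. Strict convexity gives $(l_\Delta,y_\Delta)=(l^*_\Delta,y^*_\Delta)$ for non-flat $\Delta$, and so $l=l^*$ by Lemma \ref{K}(a). For flat $\Delta$, the function \eqref{PL} is minimal exactly on $I_\Delta$. This identifies $Z_0$. The last assertion holds for every nonnegative convex function whose zero set is compact and nonempty.
\end{proof}

\begin{proof}[Proof of Theorem \ref{converge}]
By \eqref{slope}, $\varphi=\kappa+O(1)$, where
$$\kappa(l,y)=\sum_{\Delta\in T}\bigg(\beta_\Delta\sum_i|y_\Delta-\tau_i(l_\Delta)|+\Big(\frac\pi2-\beta_\Delta\Big)\sum_j|y_\Delta-\eta_j(l_\Delta)|\bigg)-\pi\sum_{e\in E}l_e.$$
Since $\kappa$ is positively homogeneous, Lemma \ref{convex} gives $\kappa(z)\geqslant c|z|$. Such a bound persists for the function $\kappa'$ obtained by replacing each $\beta_\Delta$ with a slightly larger $\beta'_\Delta\in(0,\frac\pi2)$. In \eqref{6j} take the line $u=2Q-\frac{Q\beta'_\Delta}\pi+\frac{\ii y_\Delta}{\pi b}$. The prefactor in \eqref{6j} has modulus $1$, and the weight of the edge $e$ is at most $Ce^{Ql_e/b}$. By \eqref{decay}, the full integrand is at most $Ce^{-Q\kappa'(z)/(\pi b)}$, which is integrable in $z$.
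\end{proof}

\section{Asymptotics of the $\mathrm U_{q\tilde q}\mathfrak{sl}(2;\R)$ Turaev-Viro invariants}\label{asym}

\subsection{The contour and the Hessian}

For flat $\Delta$, the line $\Im w_\Delta=0$ meets the singular points $\eta_j$, two of which are the endpoints of $I_\Delta$. We lift this line slightly, except near $w^*_\Delta$.

Choose a closed interval $I'_\Delta$ inside the interior of $I_\Delta$, with $y^*_\Delta$ in its interior. Choose a smooth function $\psi_\Delta:\R\to[0,1]$ that vanishes exactly on $I'_\Delta$ and equals $1$ near infinity. For non-flat $\Delta$, put $\psi_\Delta=0$. For $0<\epsilon<\frac\pi4$, our contour and phase are
\begin{equation}\label{cont}
w_\Delta(y)=y_\Delta+\ii\beta_\Delta+\ii\epsilon\psi_\Delta(y_\Delta),\qquad f(l,y)=\Phi(l,w(y))-\Vol(M).
\end{equation}
Let $Z$ be the compact set of points of $Z_0$ with $y_\Delta\in I'_\Delta$ for all flat $\Delta$. At points of $Z$, all the pairs $(l_\Delta,w_\Delta)$ are regular, so $f$ is smooth near $Z$.

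\begin{proposition}\label{contour}
For small $\epsilon$, we have $\Re f\geqslant0$, with equality exactly on $Z$. Outside any given neighborhood of $Z$, we have $\Re f(z)\geqslant c(1+|z|)$ for some $c>0$. The only critical point of $f$ in $Z$ is $z^*$.
\end{proposition}

\begin{proof}
By \eqref{PR}, the derivative of $\Re F$ with respect to $\Im w$ is $\log|P/R|$. Hence
\begin{equation}\label{lift}
\Re f(z)=\varphi(z)+\sum_{\Delta\text{ flat}}\int_0^{\epsilon\psi_\Delta(y_\Delta)}\log\Big|\frac PR(l_\Delta,y_\Delta+\ii t)\Big|\,dt.
\end{equation}
For each flat $\Delta$, \eqref{key} gives $|R|<|P|$ when $t=0$ and $z$ lies in the compact set $Z_0\cap\{y_\Delta\notin\operatorname{int}I'_\Delta\}$. This inequality is an open condition. So there are a bounded neighborhood $U$ of $Z_0$ and an $\epsilon_0>0$ such that, for each flat $\Delta$, it holds whenever $z\in U$, $y_\Delta\notin I'_\Delta$ and $0\leqslant t\leqslant\epsilon_0$. For $\epsilon<\epsilon_0$ it follows that $\Re f\geqslant\varphi$ on $U$, with equality exactly when $y_\Delta\in I'_\Delta$ for all flat $\Delta$.

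For real $x$ and $0\leqslant t\leqslant\frac\pi4$ we have $|2\cosh(x+\ii t)|\geqslant e^{|x|}$ and $|2\sinh(x+\ii t)|\leqslant2e^{|x|}$. So the integrands in \eqref{lift} are at least $-C(1+|l|)$. By Lemma \ref{convex}, $\Re f\geqslant(c-C\epsilon)(1+|z|)$ outside $U$, with $c$ and $C$ independent of $\epsilon$. Taking $\epsilon<c/C$ proves the first assertion, and the second follows by continuity.

The point $z^*$ is critical by \eqref{saddle}. Any other point of $Z$ has $y_\Delta\neq y^*_\Delta$ for some flat $\Delta$. There $P\neq R$ by \eqref{key}, so $\partial f/\partial y_\Delta\neq0$ by \eqref{PR}.
\end{proof}

Fix such an $\epsilon$. The functions $\psi_\Delta$ vanish near $y_\Delta^*$, so the Hessian $H$ of $f$ at $z^*$ is the Hessian of $\Phi$ at $(l^*,w^*)$. Put $P_\Delta=P(l^*_\Delta,w^*_\Delta)$.

\begin{proposition}\label{hess}
We have $\Tor=\pm\ii^\chi|\Tor|$. The matrix $H$ is nonsingular, and
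$${\det}^{1/2}H\cdot\prod_{\Delta\in T}P_\Delta^{1/2}=|\Tor|^{1/2}\prod_{e\in E}2\sinh l^*_e.$$
\end{proposition}

\begin{proof}
For small $\delta>0$, let $H_\delta$ be the Hessian of $\Phi$ at the point with $l=l^\delta$ and $w_\Delta=w^*(l^\delta_\Delta)$. Then $H_\delta\to H$ as $\delta\to0$, and $\Re H_\delta>0$ by Lemma \ref{K}(b). The $w$-block of $H_\delta$ is diagonal, with entries $\partial_w^2F$. By Proposition \ref{crit}, its Schur complement is the Hessian of $\sum_\Delta\Cov(l_\Delta)$, which is $\frac12J(l^\delta)$. This matrix is positive definite by Step 3 of that proposition and the fact that every edge lies in a tetrahedron.

In the Gaussian integral of Section \ref{sp}, integrate out the variables $y_\Delta$ first. This gives, with principal roots,
$${\det}^{1/2}H_\delta=\Big(2^{-|E|}\det J(l^\delta)\Big)^{1/2}\prod_{\Delta\in T}(\partial_w^2F)^{1/2}.$$
We have $|\arg P|<\pi$ and $|\arg\partial_w^2F|<\frac\pi2$, and $P\,\partial_w^2F=8\sqrt{-\det G}$ is positive. So $P^{1/2}(\partial_w^2F)^{1/2}$ is the positive root of this number. By Theorem \ref{WYthm},
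$${\det}^{1/2}H_\delta\cdot\prod_{\Delta\in T}P^{1/2}=\bigg(2^{3|T|-|E|}\det J(l^\delta)\prod_{\Delta\in T}\sqrt{-\det G(l^\delta_\Delta)}\bigg)^{1/2}=|\mathbb T(l^\delta)|^{1/2},$$
and $\mathbb T(l^\delta)=\pm\ii^{|E|+|T|}|\mathbb T(l^\delta)|=\pm\ii^{\chi}|\mathbb T(l^\delta)|$. Now let $\delta\to0$ and apply Lemma \ref{limit}. The limit is nonzero, so $\det H\neq0$, and the formula follows from the continuity of $\det^{1/2}$.
\end{proof}

\subsection{Proof of Theorem \ref{main}}

\begin{proof}
Let $n=|E|+|T|$ and $b^2\leqslant\frac16$. Insert \eqref{6jint}, with the contours \eqref{cont}, in \eqref{TVdef}. Since $2\sinh(l_e/b^2)=e^{\pi l_e/h}(1-e^{-2l_e/b^2})$, we get the exact formula
\begin{equation}\label{exact}
\TV_b(M,\mathcal T)=\frac{e^{-\Vol(M)/h}}{2^{|E|}(\pi b)^n}\int_{\R^E_{>0}\times\R^T}a_b(z)\,e^{-f(z)/h}\,dz,
\end{equation}
where
$$a_b=\prod_{e\in E}2\sinh(l_e)\big(1-e^{-2l_e/b^2}\big)\prod_{\Delta\in T}e^{(F-F_b)(l_\Delta,w_\Delta(y))/h}\big(1+\ii\epsilon\psi'_\Delta(y_\Delta)\big).$$

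By Proposition \ref{hess}, $z^*$ is an isolated critical point of $f$, and by Proposition \ref{contour} it is the only one in the compact set $Z$. So $Z$ has an open neighborhood $X\subset\R_{>0}^E\times\R^T$ on which all pairs $(l_\Delta,w_\Delta)$ are regular and $f$ has no other critical point. Choose $\zeta\in C_c^\infty(X)$ with $0\leqslant\zeta\leqslant1$ and $\zeta=1$ near $Z$.

By Lemma \ref{amp}, $|a_b|\leqslant Ce^{\sum_el_e}$ with $C$ independent of $b$. Proposition \ref{contour} then gives, for small $h$,
$$\bigg|\int(1-\zeta)\,a_b\,e^{-f/h}dz\bigg|\leqslant C\int_{\R^n}e^{C|z|-c(1+|z|)/h}dz=O(e^{-c/h}).$$

On the support of $\zeta$, Lemma \ref{amp} gives $a_b=\sum_{k<m}h^ka^{(k)}+O(h^m)$ uniformly, for every $m$. The coefficients $a^{(k)}$ are smooth, and
$$a^{(0)}(z^*)=\prod_{e\in E}2\sinh l_e^*\prod_{\Delta\in T}P_\Delta^{-1/2}.$$
Since $\Re f\geqslant0$, the remainder contributes $O(h^m)$ to the integral. Apply Theorem \ref{stat} to each amplitude $\zeta a^{(k)}$, and take $m$ as large as needed. Using Proposition \ref{hess}, we find
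$$\int a_b\,e^{-f/h}dz\sim\frac{(2\pi h)^{n/2}a^{(0)}(z^*)}{\det^{1/2}H}\big(1+d_1h+\cdots\big)=\frac{(2\pi h)^{n/2}}{|\Tor|^{1/2}}\big(1+d_1h+\cdots\big)$$
for some constants $d_k$. Finally $(2\pi h)^{n/2}=2^{n/2}(\pi b)^n$ and $\frac n2-|E|=\frac\chi2$, so \eqref{exact} becomes
$$\TV_b(M,\mathcal T)\sim\frac{2^{\chi/2}}{|\Tor|^{1/2}}\,e^{-\frac{\Vol(M)}{\pi b^2}}\big(1+d_1\pi b^2+\cdots\big).$$
As $\Tor=\pm\ii^\chi|\Tor|$, this is \eqref{formula}.
\end{proof}

\begin{remark}\label{nonor}
Orientability enters only through Proposition \ref{hess}. If $M$ is not orientable, lift $\mathcal T$ to the orientation double cover. The Hessian of the cover is nonsingular and commutes with the deck involution, and its invariant block is $2H$. So $H$ is nonsingular, and the proof above shows that $\TV_b(M,\mathcal T)$ is a nonzero constant times $e^{-\Vol(M)/(\pi b^2)}(1+O(b^2))$.
\end{remark}

\end{document}
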